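\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\CT{{\mathcal T}}
\def\CV{{\mathcal V}}
\def\CH{{\mathcal H}}
\def\Op{\mathop{\rm Op}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\mes{\mathop{\rm mes}\nolimits}
\def\HS{{\rm HS}}
\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}

\title[The Helmholtz equation in the trapping case]{Limit measures for the Helmholtz equation in the trapping case: a sharp condition on the escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Helmholtz equation, semiclassical measure, trapped set, escape rate}

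\begin{document}

\begin{abstract}
We study the Wigner measure of the outgoing solution of the Helmholtz equation with a point source, without absorption, in a medium which traps rays. Let $\gamma$ be the classical escape rate and $\Lambda$ the maximal expansion rate. If the trapped set is hyperbolic, or partially hyperbolic with neutral centre, and if $\gamma>(n-1)\Lambda/4$, then geometrical optics gives the limit measure on the whole phase space, for most sources and energies. If $\gamma>(n-1)\Lambda/2$, no structure is needed.

The constant $1/4$ is optimal. We construct metrics on $\R^n$ whose rays escape exponentially fast, but for which the cutoff resolvent grows exponentially and the local energy of the solution diverges at every frequency.
\end{abstract}

\maketitle

\section{Introduction.}

Consider, in dimension $n\geq2$ and at a real energy $E>0$, the outgoing solution of
\[
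\Big(-\frac{h^2}{2}\Delta_g+V(x)-E\Big)u_h=h^{-n/2}S\Big(\frac{x-y}{h}\Big).
\]
The source concentrates at the point $y$ as $h\to0$. Geometrical optics predicts that $h\<\Op(q)u_h,u_h\>$ tends to $\<q,\mu\>$, where $\mu$ is obtained by transporting the emitted power along the rays issued from $y$. We ask whether this prediction survives when some rays are trapped.

There are two obstacles. No a priori bound on $h\|u_h\|^2_{L^2_{\rm loc}}$ is available. Moreover, the Liouville equation and the radiation condition no longer determine $\mu$, since they do not see an invariant measure carried by the trapped set. One may expect both obstacles to be technical when the rays escape exponentially fast. We show that this depends on the size of the escape rate, and we locate the threshold.

The high frequency limit was first studied by Benamou, Castella, Katsaounis and Perthame \cite{BCKP}, and the radiation condition by Castella \cite{Cas}. Bony \cite{Bo} obtained the limit measure for smooth non-trapping potentials, provided that almost no ray returns to the source. Royer \cite{Ro} allowed trapped rays on condition that each of them meets an absorbing region.

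Without absorption, the closest results concern distorted plane waves. Guillarmou and Naud \cite{GN} and Ingremeau \cite{In} treated hyperbolic trapped sets under the pressure condition. Dyatlov and Guillarmou \cite{DGu} proved convergence on average in energy and direction as soon as the trapped set has volume zero. Their proof uses the fact that plane waves resolve the spectral measure. The field of a point source also involves the real part of the resolvent, and we shall see that the analogue of their theorem is false for it.

Our method is time dependent, as in \cite{Bo}. The new issue is the contribution of times larger than $|\log h|$. We reduce it to a Stieltjes transform whose total mass is controlled by the Hilbert--Schmidt norm of a truncated propagator, and we use a weak $L^1$ inequality in the energy. For general flows, this norm is bounded by a classical volume up to the time $|\log h|/\Lambda$, by an argument from \cite{DGu,DGa}. Twice this time was reached by Dyatlov \cite{D2} for hyperbolic manifolds and by Vacossin \cite{Va2} in dimension two. We reach it in every dimension for all partially hyperbolic trapped sets with neutral centre, with no pinching and no regularity of the invariant bundles beyond continuity.

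The counterexample uses Sol geometry. The geodesic flow of a Sol manifold has an invariant set with Anosov dynamics (Bolsinov and Taimanov \cite{BT}), and this set carries exact eigenfunctions (Bolsinov, Dullin and Veselov \cite{BDV}). We place such a manifold in $\R^n$ as the core of a waveguide which guides only these unstable directions.

We use the following notation. The Weyl quantization is $\Op$, and $S_\alpha$ is the class of symbols such that $\partial^ka=\CO(h^{-\alpha|k|})$ for all $k$. The Fourier transform is $\widehat S(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}S(x)\,dx$. We refer to \cite{Z1} for semiclassical analysis. The constants $C,c>0$ never depend on $h$.

\section{Statement of the results.}

Let $g$ be a smooth metric and $V$ a smooth real potential on $\R^n$, with $g$ Euclidean and $V=0$ for $|x|\geq R_0$. Let
\[
P=-\frac{h^2}{2}\Delta_g+V,\qquad p(x,\xi)=\frac12|\xi|_g^2+V(x).
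\]
The operator $P$ acts on half-densities, which we identify with $L^2(\R^n,dx)$. We write $\varphi^t=\exp(t{\rm H}_p)$, $U(t)=e^{-itP/h}$ and $\CR(E)=(P-E-i0)^{-1}$.

Fix a compact interval $J\subset\,]0,\infty[$. The trapped set $K$ is the union of the bounded trajectories in $p^{-1}(J)$. For $R>R_0$, put
\[
\CT(t)=\{\rho\in p^{-1}(J);\ |x(\rho)|\leq R\text{ and }|x(\varphi^t\rho)|\leq R\}.
\]
The first two hypotheses define the numbers $\gamma>0$ and $\Lambda>0$.

\begin{itemize}
\item[\bf(H1)] $\vol\CT(t)\leq Ce^{-\gamma t}$ for $t\geq0$.
\item[\bf(H2)] $\|d\varphi^t(\rho)\|\leq Ce^{\Lambda|t|}$ for $\rho\in K$ and $t\in\R$.
\end{itemize}
Hypothesis (H1) does not depend on $R$, and (H2) always holds for some $\Lambda$. The next hypothesis is used only where indicated.

\begin{itemize}
\item[\bf(H3)] There is a continuous invariant splitting $T_K\R^{2n}=E^u\oplus E^s\oplus E^c$, with $\dim E^u=\dim E^s=d\geq1$. The bundle $E^s$ is exponentially contracted in the future and $E^u$ in the past. Moreover, $\|d\varphi^t|_{E^c}\|\leq C_\e e^{\e|t|}$ for every $\e>0$.
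\end{itemize}
The last condition is equivalent to the vanishing of the Lyapunov exponents in $E^c$ for all ergodic measures. Every uniformly hyperbolic trapped set satisfies (H3), with $\dim E^c=2$.

For $S\in{\mathcal S}(\R^n)$, $y\in\R^n$ and $E\in J$, let
\[
S_{h,y}(x)=h^{-n/2}S\big((x-y)/h\big),\qquad u_h=\CR(E)S_{h,y}.
\]
The measure of geometrical optics is defined by
\begin{equation}\label{mu}
\<q,\mu_{y,E}\>=2\pi\int_0^\infty\!\!\int q\big(\varphi^t(y,\xi)\big)\,|\widehat S(\xi)|^2\,\delta\big(p(y,\xi)-E\big)\,d\xi\,dt.
\end{equation}
By (H1) and Fubini's theorem, for almost every $(y,E)$ it is a Radon measure which gives no mass to $K$. It is carried by $p^{-1}(E)$, vanishes in the incoming region, and solves the Liouville equation
${\rm H}_p\mu=2\pi|\widehat S|^2\delta_{x=y}\,\delta(p-E)$.

We say that \emph{geometrical optics holds} if, for every $q\in S_0$ independent of $h$ and compactly supported in $x$,
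\begin{equation}\label{GO}
h\<\Op(q)u_h,u_h\>\longrightarrow\<q,\mu_{y,E}\>\quad\text{as }h\to0,
\end{equation}
in Lebesgue measure with respect to $(y,E)$, on bounded subsets of $\R^n\times J$. The support of $q$ may meet $K$, and the source may lie below $K$. Taking $q=q(x)$ gives the convergence of the local energy.

\begin{theo}\label{T1}
Assume {\rm(H1)} and {\rm(H2)}. Geometrical optics holds in each of the following cases.
\begin{enumerate}
\item[i)] $\gamma>\frac{n-1}{2}\Lambda$.
\item[ii)] {\rm(H3)} holds and $\gamma>\frac{n-1}{4}\Lambda$.
\item[iii)] For some $\kappa<\gamma/\Lambda$ and all $\chi\in C_0^\infty(\R^n)$, $\sup_{E\in J}\|\chi\CR(E)\chi\|=\CO(h^{-1-\kappa})$.
\end{enumerate}
\end{theo}

For instance, suppose that $V=0$ and that $g$ has curvature $-1$ near the trapped set, which has dimension $2\delta+1$ in each energy surface. For $J$ small, condition {\it ii)} reads $\delta<3(n-1)/4$, whereas the pressure condition reads $\delta<(n-1)/2$. Case {\it iii)} covers the situations where a resolvent estimate with logarithmic loss is known, such as \cite{NZ1,D1}. In cases {\it i)} and {\it ii)} no resolvent estimate is assumed.

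\begin{theo}\label{T2}
Let $d\geq1$, $n\geq3d+3$ and $0<\e<1/4$. Assume that $\widehat S$ vanishes nowhere, and take $V=0$. There are a metric $g$ on $\R^n$, Euclidean outside a ball, an interval $J$ centred at $1/2$, and $\chi\in C_0^\infty(\R^n)$ such that {\rm(H1)--(H3)} hold with
\[
\gamma\geq(d-\e)\Lambda,
\]
and such that the following statements are true.
\begin{enumerate}
\item[i)] For every small $h$, there is $E\in J$ with $\|\chi\CR(E)\chi\|\geq e^{c/h}$.
\item[ii)] For every small $h$ and every $E\in J$,
\[
h\|\chi u_h\|^2\geq c\,h^{4d+1-n}
\]
for all $y$ in a subset of $\supp\chi$ of measure at least $c$.
\item[iii)] Geometrical optics holds if and only if $d>(n-1)/4$.
\end{enumerate}
\end{theo}

The choice $n=4d+1$ shows that the constant $1/4$ cannot be lowered in any of the dimensions $9,13,17,\dots$. The choice $d=1$ shows that exponential escape does not imply geometrical optics in any dimension $n\geq6$: the local energy exceeds the predicted order by a factor $h^{5-n}$. When $3d+3\leq n\leq4d$, the proof shows that $u_h$ is exponentially large at some energies, for a set of sources of measure at least $c$. So exceptional parameters cannot be avoided in Theorem \ref{T1} {\it ii)}.

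\begin{rema}\rm
Statement {\it i)} should be compared with the resolvent bounds and spectral gaps known for hyperbolic trapped sets \cite{NZ1,BD,Va1} and for normally hyperbolic symplectic ones \cite{NZ2,D1}. Our trapped set is uniformly unstable, but it lies in a coisotropic submanifold. It has neutral directions, so it does not decide Zworski's conjecture \cite[Conjecture 3]{Z2} on uniformly hyperbolic trapping. We do not know whether a counterexample exists with $g$ Euclidean or with $n\leq5$, nor whether the constant $1/2$ in Theorem \ref{T1} {\it i)} is optimal.
\end{rema}

The dynamics enters the proof of Theorem \ref{T1} through the following estimate. Let $\chi\in C_0^\infty(B(0,R);[0,1])$, $\psi_1\in C_0^\infty(\mathring J;[0,1])$ and $t_0>0$. Put
\begin{equation}\label{B}
A=\chi\psi_1(P),\qquad B=AU(t_0),\qquad\CV_k=h^n\|B^k\|_\HS^2.
\end{equation}
Since $\|B\|\leq1$, the sequence $\CV_k$ is non-increasing.

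\begin{prop}\label{HS}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[a)] If $\beta<\gamma/\Lambda$, then $\CV_k\leq C(e^{-\gamma t_0k}+h^\beta)$ for all $k\geq1$.
\item[b)] If {\rm(H3)} holds, $\beta<2\gamma/\Lambda$ and $t_0$ is large enough, then $\CV_k\leq Ch^\beta$ for some $k=\CO(|\log h|)$.
\end{enumerate}
\end{prop}

Part {\it a)} is essentially due to Dyatlov and Galkowski \cite{DGa}. Theorem \ref{T1} is deduced from the proposition in Section \ref{S3}, and Theorem \ref{T2} is proved in Section \ref{S4}. Section \ref{S5} contains the proof of the proposition. In Section \ref{S6} we check that the non-return hypothesis of \cite{Bo} holds for almost all parameters.

\section{Proof of Theorem \ref{T1}.}\label{S3}

Fix $q$, a bounded set $\Omega\subset\R^n$ of sources, and a compact interval $I\subset\mathring J$. All cutoffs take their values in $[0,1]$. Choose $\psi,\psi_1\in C_0^\infty(\mathring J)$ with $\psi=1$ near $I$ and $\psi_1=1$ near $\supp\psi$. Choose $\chi_1\in C_0^\infty(B(0,R_1))$ equal to $1$ near $\overline{B(0,R_0)}$, near $\overline\Omega$, and near the projection of $\supp q$. Finally choose $\chi,\widetilde\chi\in C_0^\infty(B(0,R))$ with $\chi=1$ on $B(0,R_1)$ and $\widetilde\chi=1$ near $\supp\chi$. We write $\psi$ for $\psi(P)$ and define $B$ by \eqref{B}, with $t_0$ large.

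\subsection{Choice of the energies and radiation condition.}

We use the following weak $L^1$ inequality \cite[Lemma 3.1]{AENSS}. If $P$ is self-adjoint and $T_1,T_2$ are Hilbert--Schmidt, then
\begin{equation}\label{weak}
\mes\big\{E\in\R;\ \|T_1(P-E-i0)^{-1}T_2\|_\HS>\lambda\big\}\leq C\lambda^{-1}\|T_1\|_\HS\|T_2\|_\HS,
\end{equation}
with a universal constant. Now $\|\<x\>^{-n}\psi\|_\HS^2=\CO(h^{-n})$, and $(1-\psi^2)\CR(E)=\CO(1)$ on $L^2$ for $E\in I$. Hence the set
\[
I_h=\{E\in I;\ \|\<x\>^{-n}\CR(E)\<x\>^{-n}\|\leq h^{-n-1}\}
\]
satisfies $\mes(I\setminus I_h)=\CO(h)$. Polynomial bounds for most energies were first proved by Lafontaine, Spence and Wunsch \cite{LSW}.

For $t_0$ large, the compact sets
\[
\Sigma_\pm=\{\rho\in p^{-1}(J);\ |x(\rho)|\geq R_1,\ |x(\varphi^{\mp t_0}\rho)|\leq R\}
\]
are contained in $\{\pm x\cdot\xi>0\}$. Put
\[
D_+=\psi(1-\chi)\psi_1(P)U(t_0)\widetilde\chi,\qquad D_-=B(1-\chi)\psi.
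\]
By Egorov's theorem, the ranges of $D_+$ and $D_-^*$ are microlocalized in $\Sigma_+$ and $\Sigma_-$ respectively. The remainders are $\CO(h^\infty)$ in all weighted spaces.

\begin{lemm}\label{out}
Uniformly for $E\in I_h$, we have $\chi_1\CR(E)D_+=\CO(h^\infty)$ and $D_-\CR(E)B\widetilde\chi=\CO(h^\infty)$.
\end{lemm}

\begin{proof}
If $\CR_0$ is the free outgoing resolvent, then
\[
\CR=(1-\chi_1)\CR_0+\CR\big(\chi_1+[P,\chi_1]\CR_0\big)=\CR_0(1-\chi_1)+\big(\chi_1-\CR_0[P,\chi_1]\big)\CR.
\]
The operator $\CR_0$ propagates microsupports along forward free rays. The forward rays from $\Sigma_+$ stay in $\{|x|\geq R_1\}$, so the first identity gives the first estimate. The backward rays from $\Sigma_-$ stay in $\{|x|\geq R_1,\ x\cdot\xi<0\}$, whereas the range of $B\widetilde\chi$ is microlocalized in $\{|x|<R_1\}\cup\Sigma_+$. So the second identity gives the second estimate.
\end{proof}

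\subsection{Control of large times.}

Let
\[
u_h^T=\frac ih\int_0^Te^{itE/h}U(t)\psi S_{h,y}\,dt.
\]

\begin{prop}\label{large}
In each case of Theorem \ref{T1}, and for every $\e>0$,
\[
\lim_{L\to\infty}\limsup_{h\to0}\ \mes\big\{(y,E)\in\Omega\times I;\ h^{1/2}\|\chi_1(u_h-u_h^{Lt_0})\|>\e\big\}=0.
\]
\end{prop}

\begin{proof}
By Proposition \ref{HS}, there is $k\asymp|\log h|$ with $\CV_k\leq Ch^\beta$. Here $\beta>(n-1)/2$ in cases {\it i)} and {\it ii)}, and $\beta>\max(\kappa,0)$ in case {\it iii)}. We may assume $E\in I_h$. We may also replace $u_h$ by $\psi u_h$, the difference being $\CO(1)$ in $L^2$.

Put $f_j=B^jS_{h,y}$. Convolution with $S_{h,0}$ is the operator $(2\pi h)^{n/2}\widehat S(hD)$, so
\begin{equation}\label{avy}
\int\|f_j\|^2dy=(2\pi h)^n\|B^j\widehat S(hD)\|_\HS^2\leq C\CV_j.
\end{equation}
Let $z=e^{it_0E/h}$ and $G=\frac ih\int_0^{t_0}e^{itE/h}U(t)\,dt$, so that $\CR=G+zU(t_0)\CR$. For contractions $C_j$ and vectors $v_j$ independent of $E$, Plancherel's formula gives
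\begin{equation}\label{planch}
h\int_\R\Big\|\sum_jz^jC_jGv_j\Big\|^2dE\leq2\pi t_0\sum_j\|v_j\|^2.
\end{equation}

We have $\psi U(t_0)f_j=\psi f_{j+1}+D_+f_j+\CO(h^\infty)$. Iterating and using the first estimate of Lemma \ref{out}, we obtain
\begin{equation}\label{dec1}
\chi_1\psi u_h=\sum_{j<k}z^j\chi_1\psi Gf_j+z^k\chi_1v+\CO(h^\infty),\qquad v=\chi\psi\CR f_k.
\end{equation}
Since $\chi_1U(t)D_+=\CO(h^\infty)$ for bounded $t\geq0$, the terms with $j<L$ add up to $\chi_1u_h^{Lt_0}+\CO(h^\infty)$. Multiply the sum over $L\leq j<k$ by $h^{1/2}$. By \eqref{avy}, \eqref{planch} and Proposition \ref{HS} {\it a)}, its squared norm in $L^2(dy\,dE\,dx)$ is at most
\[
C\sum_{L\leq j<k}\CV_j\leq Ce^{-\gamma t_0L}+o(1).
\]

It remains to show that $h^{1/2}\|v\|\to0$ in measure. In case {\it iii)}, Kato's theory of smooth operators gives $h\int_I\|v\|^2dE\leq Ch^{-\kappa}\|f_k\|^2$, and \eqref{avy} concludes.

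In the other cases we propagate on the side of the observer as well. We have
\[
v=\chi\psi Gf_k+zB\psi\CR f_k=\chi\psi Gf_k+zBv+zD_-\CR f_k.
\]
The last term is $\CO(h^\infty)$ by the second estimate of Lemma \ref{out}. Therefore
\begin{equation}\label{dec2}
v=\sum_{j<k}z^jB^j\chi\psi Gf_k+z^kB^k\chi\psi\CR f_k+\CO(h^\infty).
\end{equation}
After multiplication by $h^{1/2}$, the sum has squared $L^2$ norm $\CO(k\CV_k)=o(1)$. To the remaining term we apply \eqref{weak}, with $T_1=B^k\chi\psi$ and with $T_2$ the rank one operator defined by $f_k$. The set of $(y,E)\in\Omega\times I$ where $h^{1/2}\|B^k\chi\psi\CR f_k\|>\e$ has measure at most
\[
C\e^{-1}h^{1/2}\|B^k\|_\HS\int_\Omega\|f_k\|\,dy\leq C\e^{-1}h^{(1-n)/2}\CV_k.
\]
This tends to $0$ because $\beta>(n-1)/2$.
\end{proof}

\subsection{Computation for bounded times.}

Let $\mu^T_{y,E}$ be defined by \eqref{mu} with $t$ restricted to $[0,T]$. For the Euclidean metric, the next lemma is contained in \cite{Bo,Ro}.

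\begin{lemm}\label{finite}
For almost every $(y,E)\in\Omega\times I$ and every $T$, the family $h^{1/2}u_h^T$ is bounded in $L^2$, and $h\<\Op(q)u_h^T,u_h^T\>\to\<q,\mu_{y,E}^T\>$.
\end{lemm}

\begin{proof}
Shrinking the support of $\psi$ around $E$ changes $u_h^T$ by $\CO(1)$. If $V(y)>E$, we then have $\psi S_{h,y}=\CO(h^\infty)$ and both sides vanish. So let $V(y)<E$, and assume that $\partial_\xi p(y,\xi)\neq0$ when $p(y,\xi)\in\supp\psi$.

For a short interval ${\mathcal I}\subset[0,T]$, let $v_{\mathcal I}=h^{-1/2}\int_{\mathcal I}e^{itE/h}U(t)\psi S_{h,y}\,dt$. For any $q\in S_0$,
\[
\<\Op(q)v_{\mathcal I},v_{\mathcal I}\>=\frac1h\iint_{t,\,t+s\in{\mathcal I}}e^{isE/h}c(t,s)\,ds\,dt,
\]
where $c(t,s)=\<\psi U(-t)\Op(q)U(t)\psi U(s)S_{h,y},S_{h,y}\>$. Egorov's theorem and the short time parametrix give
\[
c(t,s)=(2\pi)^{-n/2}\iint e^{i(\phi(s,y+hx,\xi)-y\cdot\xi)/h}a(t,s,y+hx,\xi)\widehat S(\xi)\overline{S(x)}\,dx\,d\xi+\CO(h^\infty),
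\]
with $\phi=x\cdot\xi-sp+\CO(s^2)$ and $a|_{s=0}=\psi(p)^2q\circ\varphi^t+\CO(h)$. The $\xi$-derivatives of $e^{i(\phi(s,y+hx,\xi)-\phi(s,y,\xi))/h}$ are bounded by powers of $\<x\>$, so this factor can be put in the amplitude. The remaining phase is $-s(p(y,\xi)+\CO(s))/h$. Integration by parts in $\xi$ gives $c(t,h\sigma)=\CO(\<\sigma\>^{-2})$. For fixed $\sigma$,
\[
c(t,h\sigma)\longrightarrow\int e^{-i\sigma p(y,\xi)}\psi(p(y,\xi))^2q(\varphi^t(y,\xi))|\widehat S(\xi)|^2d\xi.
\]
By dominated convergence and Fourier inversion, $v_{\mathcal I}$ is bounded and its semiclassical measure is \eqref{mu} with $t$ restricted to $\mathcal I$.

Now cut $[0,T]$ into disjoint short intervals. If $\varphi^t(y,\xi)=\varphi^{t'}(y,\xi')$ with $t>t'$, the ray with initial direction $\xi$ returns to $y$. By Lemma \ref{loop}, for almost every $(y,E)$ these directions form a null set. The measures of the different $v_{\mathcal I}$ are then mutually singular, so the cross terms tend to $0$.
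\end{proof}

\subsection{Convergence to the measure of geometrical optics.}

For $E\in I_h$, we have $\<\Op(q)u_h,u_h\>=\<\Op(q)\chi_1u_h,\chi_1u_h\>+\CO(h^\infty)$. Moreover,
\[
\iint_{\Omega\times I}\<\chi_1,\mu_{y,E}-\mu^T_{y,E}\>\,dy\,dE\leq C\int_T^\infty\vol\CT(t)\,dt\longrightarrow0
\]
as $T\to\infty$. Lemma \ref{finite}, applied also to the symbol $\chi_1^2$, shows that $\lim_hh\|\chi_1u_h^T\|^2\leq\<\chi_1^2,\mu_{y,E}\>$. This bound is finite almost everywhere and independent of $T$. Proposition \ref{large} and Lemma \ref{finite} now give \eqref{GO}, on letting first $h\to0$ and then $T=Lt_0\to\infty$. \qed

\section{Counterexample below the threshold.}\label{S4}

We prove Theorem \ref{T2}. Put $m=n-1-2d$.

\subsection{The core of the waveguide.}

Let $L$ be the symmetric matrix of size $2d$ such that $e^{2\pi L}$ is the direct sum of $d$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its eigenvalues are $\pm\ell$, with $\ell>0$, each of multiplicity $d$. Let $Y$ be the quotient of $\R\times{\mathbb T}^{2d}$ by $(s+2\pi,\theta)\sim(s,e^{2\pi L}\theta)$. If $(\tau,\eta)$ are the dual variables, then $\tau$ and
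\[
Q=|e^{-sL}\eta|^2=e^{-2\ell s}|\eta_+|^2+e^{2\ell s}|\eta_-|^2
\]
are well defined on $T^*Y$.

We claim that $Y\times\R^{m-1}$ is diffeomorphic to an open subset of $\S^{n-1}$. Let $Y_1$ be the manifold obtained for $d=1$. Like every closed orientable $3$-manifold, it embeds in $\R^5$ \cite{Hi}. Its normal bundle is an oriented plane bundle with zero Euler class, so $Y_1\times\R^2$ embeds in $\R^5$. By induction, $Y_1^d\times\R^2$ embeds in $\R^{3d+2}$. Finally, $Y=\{s_1=\dots=s_d\}\subset Y_1^d$ has trivial normal bundle, and $3d+2\leq n-1$. This proves the claim.

We use polar coordinates on $\R^n$, with radius $r$. We denote by $w'=(w_1,\dots,w_{m-1})$ the variable in the factor $\R^{m-1}$, and we put $w_m=r-1$. Let $\zeta$ be dual to $w=(w',w_m)$. Given positive functions $a_1,\dots,a_m$ on $\R$, define
\begin{equation}\label{nest}
H_0=\tau^2,\qquad H_i=\zeta_i^2+a_i(w_i)H_{i-1}.
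\end{equation}

\subsection{Construction of the metric.}

We start with a degenerate metric. Take all the $a_i$ equal to a smooth function $a>0$ such that $a=1$ on $[-\frac14,\frac14]$ and $a'<0$ elsewhere. Let $\chi_0\in C_0^\infty(\R^{m-1};[0,1])$ be equal to $1$ exactly on $[-1,1]^{m-1}$, and let $\CH$ be the round dual metric of $\S^{n-1}$. For $\frac12\leq r\leq\frac32$, put
\[
\CH_r=\chi_0(w')\big(a(r-1)H_{m-1}+r^{-2/d}Q\big)+(1-\chi_0(w'))\,r^{-2}\CH.
\]
These are dual metrics on the sphere with $\partial_r\CH_r\leq0$, and this derivative is negative definite when $|r-1|>\frac14$. Extend the family to $r>0$, keeping these properties, so that $\CH_r=r^{-2}\CH$ near $0$ and $\CH_r=(r+r_0)^{-2}\CH$ for large $r$. Up to a radial diffeomorphism, $2p_0=\zeta_m^2+\CH_r$ is the dual of a metric on $\R^n$ which is Euclidean outside a ball.

The trapped set of $p_0$ at positive energies is
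\[
K_0=\{\eta=0,\ \zeta=0,\ |w|_\infty\leq\tfrac14\}.
\]
Indeed, $\ddot r=-\frac12\partial_r\CH_r\geq0$, so $r$ is constant on a bounded trajectory. This forces $\chi_0=1$, $Q=0$ and $|w_m|\leq\frac14$ at all times. The motion is then that of $H_m/2$. Each $\zeta_i$ is non-decreasing, and $\dot w_i/\zeta_i$ is bounded below by a positive constant. Since $w_i$ is bounded, $\zeta_i\equiv0$. Hence $\tau\neq0$ and $a'(w_i)=0$.

We now perturb $p_0$. Let $\omega_i=2^{i/(m+1)}/N$ for $1\leq i\leq m$, where $N$ is a large integer. Let $\varsigma$ be a smooth non-decreasing function with $\varsigma(w)=w$ for $|w|\leq\frac1{10}$ and $\varsigma'(w)=0$ for $|w|\geq\frac15$. Put $e_i=\cos^{-2}(\omega_i\varsigma)$, and let $f_i$ solve
\[
f_i''=-\tfrac14\omega_i^2e_if_i,\qquad f_i(0)=1,\qquad f_i'(0)=0\ \text{ for }i<m,\qquad f_m'(0)=1.
\]
From now on we take $a_i=a\,e_i$ in \eqref{nest}. On $\{|w|_\infty\leq\frac13\}$ we set
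\begin{equation}\label{p}
2p=H_m+b(w)Q,\qquad b=\prod_{i=1}^m\big(e_i(w_i)^if_i(w_i)^4\big)^{-1/(2d)}.
\end{equation}
For $\omega=0$ we have $b=r^{-2/d}$, and \eqref{p} is $2p_0$. We glue \eqref{p} to $2p_0$ by a fixed cutoff supported in $\{|w|_\infty<\frac12\}$. This defines $g$, and $p\to p_0$ in $C^\infty$ as $N\to\infty$.

\subsection{The classical dynamics.}

Fix $\e'>0$ small. Take $J$ short, a small neighbourhood $\mathcal U$ of $K_0\cap p_0^{-1}(J)$, and $N$ large. Then \eqref{p} holds in $\mathcal U$, and $1-\e'\leq|\dot s|\leq1+\e'$ there. Leaving a ball in a given time is an open condition. So, by compactness, there is $T_1$ such that, for $N$ large, a trajectory starting in $\CT(T)$ stays in $\mathcal U$ during $[T_1,T-T_1]$.

During that time, the lift of $\eta$ is constant, $\dot s$ keeps its sign, and $Q$ is bounded. One of the two terms of $Q$ grows in the future and the other in the past. Hence $Q\leq Ce^{-\ell(1-\e')T}$ at time $T/2$. It follows that $K\subset\{\eta=0\}$. Since $\eta\in\R^{2d}$ and the flow preserves volume, (H1) holds with $\gamma=d\ell(1-\e')$.

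Along $K$, the linearized flow decouples. In the variables $X=e^{sL}\delta\theta$ and $\Xi=e^{-sL}\delta\eta$, it reads
\[
\dot X=\dot sLX+b\,\Xi,\qquad\dot\Xi=-\dot sL\,\Xi.
\]
This triangular system is uniformly hyperbolic, and its solutions grow at most like $e^{\ell(1+\e')|t|}$. It provides $E^u$ and $E^s$, each of dimension $d$.

On the remaining directions, which form $E^c$, we find the linearized flow of $H_m/2$. The $H_i$ are conserved. Regard them as parameters and order the variables as $(w_m,\zeta_m),\dots,(w_1,\zeta_1),s$. The system is then triangular. Up to bounded changes of time, its non-trivial diagonal blocks are the linearizations of the planar flows of $\frac12(\zeta_i^2+H_{i-1}a_i(w_i))$. An ergodic measure of a planar Hamiltonian flow has zero exponents, unless it is carried by a non-degenerate saddle. There is no such saddle here. Indeed, $a_i$ has a minimum at $0$, and at its other critical points $\varsigma'=0$, hence $\varsigma''=0$ and $a_i''=0$.

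Thus (H3) holds, and so does (H2) with $\Lambda=\ell(1+\e')$. For $\e'$ small, $\gamma\geq(d-\e)\Lambda$. We now fix $N$.

\subsection{Quasimodes.}

For $|w|_\infty\leq\frac1{10}$, the Riemannian density is $\prod f_i^2\,ds\,d\theta\,dw$, by the choice of $b$. On half-densities $v(s,w)|ds\,d\theta\,dw|^{1/2}$, the operator $-\Delta_g$ therefore acts as $\widehat H_m$, where
\[
\widehat H_0=-\partial_s^2,\qquad\widehat H_i=-\partial_{w_i}^2+\frac{\widehat H_{i-1}-\omega_i^2/4}{\cos^2(\omega_iw_i)}.
\]
For large $\lambda$, the P\"oschl--Teller operator $-\partial_w^2+(\lambda^2-\omega^2/4)\cos^{-2}(\omega w)$ on $\{|w|<\pi/(2\omega)\}$ has the eigenvalues $(\lambda+\omega(j+\frac12))^2$, $j=0,1,\dots$. Given integers $k,j_1,\dots,j_m$, put $\lambda_0=k$ and $\lambda_i=\lambda_{i-1}+\omega_i(j_i+\frac12)$. Let $v_i$ be the corresponding real normalized eigenfunctions. Then $e^{iks}\prod v_i(w_i)$ is an eigenfunction of $\widehat H_m$ with eigenvalue $\lambda_m^2$.

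For $j\in\Z^m\setminus\{0\}$, the number $N(k+\omega\cdot j)$ is a non-zero algebraic integer in a field of degree $m+1$. Taking its norm gives ${\rm dist}(\omega\cdot j,\Z)\geq c|j|^{-m}$. By the transference theorem \cite[Chapter V]{Ca}, when $j$ runs over a cube of side $M\geq1$, the numbers $\omega\cdot j$ are $CM^{-m}$-dense modulo $1$. Fix $\delta>0$ small. For every small $h$ and every $E\in J$, we can thus choose $k$ and $j\in[\delta/h,2\delta/h]^m$ such that $E'=h^2\lambda_m^2/2$ satisfies
\begin{equation}\label{dense}
|E-E'|\leq Ch^{m+1}=Ch^{n-2d}.
\end{equation}

The classically allowed region of $v_i$ is $\{\cos(\omega_iw)\geq\lambda_{i-1}/\lambda_i\}$. For $\delta$ small it lies in $\{|w|\leq\frac1{40}\}$. Cut $v_i$ off smoothly in $\{\frac1{20}\leq|w|\leq\frac1{10}\}$. By the Agmon estimates, we obtain a compactly supported $\phi$ with
\begin{equation}\label{qm}
\|\phi\|\asymp1,\qquad\|(P-E')\phi\|\leq e^{-c/h}.
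\end{equation}
It is microlocalized in a fixed compact set $\Sigma\subset\{\eta=0\}$. Let $\chi\in C_0^\infty(\R^n)$ be equal to $1$ near $\{|w|_\infty\leq\frac12\}$. Since $\phi=\CR(E')(P-E')\phi$, the choice $E=\frac12$ proves {\it i)}.

\subsection{Excitation by the source.}

On a small fixed interval around $0$, the one dimensional WKB method gives
\[
v_i(w)=\alpha_i(w)\cos(\Theta_i(w)/h)+o(1).
\]
Here $\alpha_i$ and $\Theta_i'$ are bounded in $C^1$, $\alpha_i\geq c$, and $c\leq\Theta_i'\leq C_1\sqrt\delta$ with $C_1$ independent of $\delta$. For $y$ with $|w(y)|$ small, the change of variables $x\mapsto y+hx$ yields
\[
h^{-n/2}\<S_{h,y},\phi\>=\alpha(y)e^{-iks}\,2^{-m}\sum_{\nu\in\{\pm1\}^m}e^{-i\sum\nu_i\Theta_i/h}\,\widehat S\Big(hk\,ds+\sum_i\nu_i\Theta_i'\,dw_i\Big)+o(1),
\]
where $\alpha\geq c$ and everything is evaluated at $y$. The normalized sum equals
\[
\widehat S(hk\,ds)\Big(\prod_i\cos(\Theta_i/h)+\CO(\sqrt\delta)\Big).
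\]
The set of $y$ where all the cosines have modulus at least $\frac12$ has measure at least $c$. For $\delta$ small, $|\<S_{h,y},\phi\>|\geq ch^{n/2}$ on this set. On the other hand, $\<S_{h,y},\phi\>=\<u_h,(P-E)\phi\>$. For these $y$, \eqref{qm} gives
\begin{equation}\label{low}
ch^{n/2}\leq|E-E'|\,|\<u_h,\phi\>|+e^{-c/h}\|\chi u_h\|.
\end{equation}
With \eqref{dense}, this proves {\it ii)}. It also shows that $\chi u_h$ is exponentially large at $E=E'$.

It remains to prove {\it iii)}. If $d>(n-1)/4$, then $d-\e>(n-1)/4$ and Theorem \ref{T1} applies. Suppose that $d\leq(n-1)/4$ and that geometrical optics holds. Then the local energy $h\|u_h\|^2_{L^2_{\rm loc}}$ is bounded in measure. By \eqref{dense} and \eqref{low}, $h|\<u_h,\phi\>|^2\geq c$ on a subset of $\supp\chi\times J$ of measure at least $c$. Let $q\in C_0^\infty(\R^{2n};[0,1])$ be equal to $1$ near $\Sigma$. Then, in measure,
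\[
h|\<u_h,\phi\>|^2\leq Ch\|\Op(q)u_h\|^2+o(1)=C\<q^2,\mu_{y,E}\>+o(1).
\]
Consequently, with constants independent of $q$,
\[
c\leq\iint_{\supp\chi\times J}\<q^2,\mu_{y,E}\>\,dy\,dE\leq C\int_0^\infty\min\big(\vol\supp q,\vol\CT(t)\big)\,dt.
\]
The right hand side tends to $0$ when $\supp q$ shrinks to the null set $\Sigma$. This is a contradiction. \qed

\section{Proof of Proposition \ref{HS}.}\label{S5}

\subsection{Propagation up to the Ehrenfest time.}

Apart from a bounded time, a trajectory in $p^{-1}(J)$ consists of at most two free half-lines and an arc close to $K$. After increasing $\Lambda$ slightly, we may therefore assume that (H2) holds on all of $p^{-1}(J)$. Fix $\alpha<\alpha'<\frac12$, close to $\frac12$, and put $T_h=\alpha|\log h|/\Lambda$.

Let $A$ be a pseudodifferential operator with compact microsupport in $p^{-1}(\mathring J)$, and let $\Omega'$ be a neighbourhood of this microsupport. The long time Egorov theorem states that, for $|t|\leq T_h$,
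\[
A(t):=U(-t)AU(t)=\Op(a_t)+\CO(h^\infty),
\]
where $a_t$ is bounded in $S_{\alpha'}$ and supported in $\varphi^{-t}(\Omega')$. See \cite[Section 11.4]{Z1} and \cite{AN,DGu}. The estimates are uniform at infinity because all the derivatives of ${\rm H}_p$ are bounded on $p^{-1}(J)$.

\begin{lemm}\label{prod}
Let $A_1,\dots,A_N$, with $N=\CO(|\log h|)$, be taken from a fixed finite set of such operators, and let $\Omega_i$ be fixed neighbourhoods of their microsupports. Let $|t_i|\leq T_h$ and $\Pi=A_N(t_N)\cdots A_1(t_1)$. There is a real symbol $b$, bounded in $S_{\alpha'}$ and supported in $\bigcap_i\varphi^{-t_i}(\Omega_i)$, such that $\Pi=\Pi\Op(b)+\CO(h^\infty)$.
\end{lemm}

\begin{proof}
We may assume that the support $\Sigma_i$ of the symbol of $A_i(t_i)$ is at distance at least $3ch^\alpha$ from the complement of $\varphi^{-t_i}(\Omega_i)$. Let $b_i\in S_\alpha$ have values in $[0,1]$, be supported in $\varphi^{-t_i}(\Omega_i)$, and be equal to $1$ within distance $ch^\alpha$ of $\Sigma_i$. Put $b=\prod b_i$. In $1-b=\sum_i(1-b_i)\prod_{j<i}b_j$, the $i$-th term is supported at distance at least $ch^\alpha$ from $\Sigma_i$. By the calculus in $S_{\alpha'}$, each factor of $\Pi$ enlarges microsupports by at most $h^{\alpha'}$, modulo $\CO(h^\infty)$. Since $Nh^{\alpha'}\ll h^\alpha$, the $i$-th term is annihilated by $A_i(t_i)$.
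\end{proof}

If $(k-1)t_0\leq2T_h$, then $B^k$ is such a product up to unitary factors on both sides, and $\vol\supp b\leq\vol\CT((k-1)t_0)$. Moreover, $\|\Op(b)\|_\HS^2=(2\pi h)^{-n}\int b^2$ and $\|B\|_\HS^2=\CO(h^{-n})$. Hence $\CV_{k+1}\leq Ce^{-\gamma t_0k}+\CO(h^\infty)$. Since $\CV_k$ is non-increasing and $e^{-2\gamma T_h}=h^{2\alpha\gamma/\Lambda}$, this proves {\it a)}.

\subsection{Decomposition into words.}

We now assume (H3). We fix $\e>0$ small, then $t_0$ large, then $\delta>0$ small. Put
\[
M=e^{\e t_0},\qquad l=\lfloor T_h/t_0\rfloor,
\]
so that $M^l=h^{-\CO(\e)}$. We denote by $C_0$ constants independent of $t_0$ and $\delta$. For $t_0$ large, $C_0\leq M$, so $C_0^l=h^{-\CO(\e)}$ as well. The constants in these exponents depend only on $n$ and $\Lambda$.

Let $(\rho_i)$ be a maximal $\delta/2$-separated subset of $K'=K\cap p^{-1}(\supp\psi_1)$, and let $\Omega_i=B(\rho_i,\delta)$. Each point belongs to at most $C_0$ of the balls $B(\rho_i,2\delta)$. Take $0\leq\theta_i\in C_0^\infty(\Omega_i)$ with $\sum\theta_i\leq1$ and $\sum\theta_i=1$ near $K'$. Put $A_i=A\Op(\theta_i)$, with $A$ as in \eqref{B}. For a word $w=(w_0,\dots,w_{4l})$, let
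\[
B_w=A_{w_{4l}}U(t_0)\cdots A_{w_1}U(t_0)A_{w_0}.
\]
A trajectory which stays in $B(0,R)$ for a long time in both directions is close to $K$. By Egorov's theorem for fixed times, there is therefore $j_0$ such that, with $k=4l+1+2j_0$,
\[
B^k=B^{j_0}\Big(\sum_wB_w\Big)U(t_0)B^{j_0}+\CO(h^\infty).
\]

Write $B_w=B_w^+U(t_0)B_w^-$, where $B_w^-$ contains the factors of index at most $2l$. Then
\[
\<B_w,B_{w'}\>_\HS={\rm tr}\big((B_{w'}^+)^*B_w^+\,U(t_0)\,B_w^-(B_{w'}^-)^*\,U(-t_0)\big).
\]
Both $(B_{w'}^+)^*B_w^+$ and $B_w^-(B_{w'}^-)^*$ have trace norm $\CO(h^{-n})$, and both are unitarily conjugate to products as in Lemma \ref{prod}. So this scalar product is $\CO(h^\infty)$ unless $\Omega_{w_j}\cap\Omega_{w'_j}\neq\emptyset$ for all $j$. For given $w$, this leaves at most $C_0^{4l+1}$ words $w'$. The total number of words is polynomial in $h^{-1}$. Thus
\begin{equation}\label{orth}
\CV_{k+1}\leq h^{-\CO(\e)}\sum_wh^n\|B_w\|_\HS^2+\CO(h^\infty).
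\end{equation}

Call $v=(v_0,\dots,v_l)$ \emph{realized} if some trajectory is in $\Omega_{v_j}$ at time $jt_0$ for every $j$. By Lemma \ref{prod}, we may restrict \eqref{orth} to the words whose four blocks $(w_{il},\dots,w_{(i+1)l})$ are realized.

\subsection{Geometry of a word.}

The growth rates in (H3) imply that $E^u$ and $E^s$ are isotropic and symplectically orthogonal to $E^c$. Choose affine symplectic coordinates $(x',\xi',z)\in\R^d\times\R^d\times\R^{2n-2d}$ centred at $\rho_i$, with distortion at most $C_0$, in which the three factors are $E^u$, $E^s$ and $E^c$ at $\rho_i$.

Suppose that $\varphi^{t_0}(\Omega_i)$ meets $\Omega_{i'}$. In the two charts, $\varphi^{t_0}$ coincides on the ball of radius $\sqrt\delta$ with a diffeomorphism $\Psi$ of $\R^{2n}$, affine outside a compact set, such that
\[
\|d\Psi-{\rm diag}(L,{}^tL^{-1},L_c)\|\leq\e_1,\qquad\|L^{-1}\|\leq\frac1{8M},\qquad\|L_c^{\pm1}\|\leq\frac M2.
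\]
Here $\e_1\to0$ as $\delta\to0$, by continuity of the splitting. For $\e_1$ small, the usual graph transform has the following two properties.

\begin{itemize}
\item[(G1)] The graph of a $1$-Lipschitz map $x'\mapsto(\xi',z)$ is sent onto such a graph. The induced map on $x'$ is bijective and multiplies distances by at least $4$. Its Jacobian lies between $\frac12|\det L|$ and $2|\det L|$.
\item[(G2)] The graph of a smooth $\frac12$-Lipschitz map $(x',z)\mapsto\xi'$ is sent onto such a graph.
\end{itemize}
For a word or a block $v$, let $D(v)$ be the product of the numbers $|\det L|$ over its transitions.

\begin{lemm}\label{volume}
The sum of $D(v)^{-1}$ over the realized blocks is at most $h^{-\CO(\e)}e^{-\gamma T_h}$.
\end{lemm}

\begin{proof}
We follow the volume lemma of Bowen and Ruelle \cite{BR}. Let $\rho^0,\dots,\rho^l$ be an orbit realizing $v$. Consider a plane $\{(\xi',z)=\text{const}\}$ at distance at most $c\delta M^{-l}$ from $\rho^0$. Its successive images are graphs as in (G1). Let $d_j$ be the distance from $\rho^j$ to the point of the $j$-th graph with the same $x'$. Then $d_{j+1}\leq Md_j$, so $d_j\leq c\delta$.

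Take a point of the last graph whose coordinate $x'$ is within $c\delta$ of that of $\rho^l$. By (G1), its preimages have the same property relative to the $\rho^j$. For $c$ small they lie in the balls $B(\rho_{v_j},2\delta)$, and form a true orbit starting in $\CT(lt_0)$. By (G1) and Fubini's theorem, the starting points so obtained fill a volume at least $c_\delta M^{-2nl}2^{-l}D(v)^{-1}$. Each point of $\CT(lt_0)$ is obtained for at most $C_0^{l+1}$ blocks. We conclude by (H1).
\end{proof}

\subsection{Estimate for one word.}

\begin{lemm}\label{word}
If the four blocks of $w$ are realized, then $h^n\|B_w\|_\HS^2\leq h^{-\CO(\e)}D(w)^{-1}$.
\end{lemm}

For uniformly hyperbolic flows, this is a form of the dispersive estimate of \cite{AN,NZ1}, which is proved by propagating Lagrangian states. Here we use states carried by submanifolds of codimension $d$, and we control them through quantized defining functions, in the spirit of \cite{D1}.

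\begin{proof}
In the chart of $w_0$, let $\Pi_\eta$ be the spectral projector of $\Op(\xi')$ on the cube $\eta+[0,h[^d$, for $\eta\in h\Z^d$. Then $\|B_w\|_\HS^2=\sum_\eta\|B_w\Pi_\eta\|_\HS^2$, and the terms with $|\eta|>1$ contribute $\CO(h^\infty)$. Fix one of the $\CO(h^{-d})$ other values of $\eta$, and put
\[
X_j=A_{w_j}U(t_0)\cdots U(t_0)A_{w_0}\Pi_\eta,\qquad|X|=h^{(n-d)/2}\|X\|_\HS.
\]
Since $\|A_i\|\leq1+\CO(h)$, we have $|X_j|\leq C$. It is enough to prove $|X_{4l}|^2\leq h^{-\CO(\e)}D(w)^{-1}$. All the estimates below are uniform in $w$ and $\eta$.

\smallskip
\emph{Step 1: defining functions.} Let $\Psi_j$ be the map of the transition $(w_j,w_{j+1})$. By (G2), the successive images of $\{\xi'=\eta\}$ are graphs $\{\xi'=\Gamma_j(x',z)\}$. Differentiate the graph transform $r\geq2$ times. The inverse of the induced map on $(x',z)$ is $M$-Lipschitz, so
\[
\|d^r\Gamma_{j+1}\|_\infty\leq\tfrac14M^r\|d^r\Gamma_j\|_\infty+{\mathcal P}_r.
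\]
Here ${\mathcal P}_r$ is a polynomial in the norms of the derivatives of $\Gamma_j$ and $\Gamma_{j+1}$ of orders $i<r$. If order $i$ is given weight $i-1$, its monomials have weight at most $r-1$. By induction, $\|d^r\Gamma_j\|_\infty\leq C_rM^{2j(r-1)}$. Thus
\[
\|d^r\Gamma_j\|_\infty\leq C_r\varrho^{1-r}\quad\text{for }r\geq1,\qquad\text{where }\varrho=M^{-8l}\asymp h^{8\alpha\e/\Lambda}.
\]

Let $F_j=\xi'-\Gamma_j(x',z)$. The function $F_{j+1}\circ\Psi_j$ vanishes where $F_j$ does. Integrating its $\xi'$-derivative along segments, we find matrices $N_j$ such that
\begin{equation}\label{FN}
F_{j+1}\circ\Psi_j=N_jF_j,\qquad\|N_j\|\leq\tfrac14,\qquad\|d^rN_j\|\leq C_r\varrho^{-r}\ \text{ on bounded sets}.
\end{equation}
In particular, the $F_j$ are uniformly bounded on bounded sets. We multiply them by a fixed cutoff equal to $1$ on the unit ball of the chart, and we put ${\bf F}_j=\Op(F_j)$.

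\smallskip
\emph{Step 2: localization.} Write ${\bf F}_j^{\otimes r}$ for the vector of all ordered products of $r$ components of ${\bf F}_j$. We claim that
\begin{equation}\label{loc}
|{\bf F}_j^{\otimes r}X_j|\leq C_r(h/\varrho)^r.
\end{equation}
For $j=0$, this follows by commuting $\Op(\xi')-\eta$ through $A_{w_0}$.

Let $\mathcal C$ be the class of operators $\Op(a)U(t_0)+\CO(h^\infty)$, where $a$ is supported in $\Omega_{w_{j+1}}$ and $d^ra=\CO(\varrho^{-r})$ for all $r$. For scalar $a$, Egorov's theorem, the composition formula and \eqref{FN} give
\[
{\bf F}_{j+1}\Op(a)U(t_0)-\Op(a\,N_j\circ\varphi^{-t_0})U(t_0){\bf F}_j\in(h/\varrho)\,{\mathcal C}.
\]
Applying this $r$ times, we obtain
\[
{\bf F}_{j+1}^{\otimes r}A_{w_{j+1}}U(t_0)=\sum_{i\leq r}(h/\varrho)^{r-i}T_{r,i}{\bf F}_j^{\otimes i},
\]
where the $T_{r,i}$ are matrices with entries in $\mathcal C$, and $\|T_{r,r}\|\leq4^{-r}+o(1)$. So, for $r\geq1$, the quantities $x_r(j)=(\varrho/h)^r|{\bf F}_j^{\otimes r}X_j|$ satisfy
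\[
x_r(j+1)\leq\tfrac12x_r(j)+C_r\sum_{i<r}x_i(j).
\]
This proves \eqref{loc} by induction on $r$.

\smallskip
\emph{Step 3: spreading in the unstable directions.} Let $j\in\{0,l,2l,3l\}$ and $v=(w_j,\dots,w_{j+l})$. By Lemma \ref{prod},
\[
|X_{j+l}|\leq C|\Op(b)X_j|+\CO(h^\infty),
\]
where $b\in S_{\alpha'}$ is supported in the set of points which realize $v$.

For $\sigma\in\R^d$ with $|\sigma|\leq1$, consider the unitary operator $W_\sigma=\exp(-i\varrho^2\sigma\cdot{\bf F}_j/h)$. By \eqref{loc}, the Taylor expansion of $W_\sigma X_j$ in $\sigma$ to order $r-1$ has remainder $\CO(\varrho^r)$. Choose $f\in C_0^\infty(B(0,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,r-1$. Then
\[
X_j=\int f(\sigma)W_\sigma X_j\,d\sigma+\CO(\varrho^r).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\Op(b)X_j|^2\leq C_r\Big\|\int_{|\sigma|\leq1}W_\sigma^*\Op(b)^2W_\sigma\,d\sigma\Big\|\,|X_j|^2+C_r\varrho^{2r}.
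\end{equation}

Let $\Phi_\sigma$ be the time one map of the Hamiltonian $\varrho^2\sigma\cdot F_j$. After a dilation of phase space by $\varrho^{-1}$, which replaces $h$ by $h/\varrho^2$, all the derivatives of positive order of this Hamiltonian are bounded. Egorov's theorem therefore applies. Modulo $\CO(h^\infty)$, the integrand in \eqref{CS} has a symbol bounded in $S_{\alpha'}$ and supported in $\Phi_\sigma^{-1}(\supp b)$. By the Calder\'on--Vaillancourt theorem, the norm of the integral is at most
\[
C\sup_\rho\,\mes\{|\sigma|\leq1;\ \Phi_\sigma(\rho)\in\supp b\}+\CO(h^\infty).
\]

Near $\supp b$, the map $\Phi_\sigma$ translates $x'$ by $\varrho^2\sigma$, and $\partial_\sigma\Phi_\sigma=\varrho^2({\rm H}_{F_j}+\CO(\varrho))$. Hence $\sigma\mapsto\Phi_\sigma(\rho)$ parametrizes a piece of a graph as in (G1). The points of this graph which realize $v$ are mapped, after $l$ steps, into the unit ball. By (G1), the above measure is at most $C\varrho^{-2d}2^lD(v)^{-1}$. We conclude that
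\[
|X_{j+l}|^2\leq C_r\varrho^{-2d}2^lD(v)^{-1}|X_j|^2+C_r\varrho^{2r}.
\]
Apply this to the four blocks. Since $D(w)$ is bounded by a power of $h^{-1}$, the remainders are absorbed for $r$ large.
\end{proof}

Combining \eqref{orth} with Lemmas \ref{volume} and \ref{word}, we find
\[
\CV_{k+1}\leq h^{-\CO(\e)}\Big(\sum_{v\text{ realized}}D(v)^{-1}\Big)^4+\CO(h^\infty)\leq h^{4\alpha\gamma/\Lambda-\CO(\e)}.
\]
Taking $\alpha$ close to $\frac12$ and $\e$ small proves {\it b)}. \qed

\section{The non-return hypothesis.}\label{S6}

The argument below is the one used for geodesic loops by Safarov and Vassiliev \cite[Section 1.8]{SV}.

\begin{lemm}\label{loop}
Assume {\rm(H1)}. For almost every $(y,E)\in\R^n\times J$ with $V(y)<E$, the set of $\xi$ such that $p(y,\xi)=E$ and $x(\varphi^t(y,\xi))=y$ for some $t>0$ has surface measure zero.
\end{lemm}

\begin{proof}
By (H1), the periodic points form a null subset of $p^{-1}(E)\cap\{\xi\neq0\}$ for almost every $E\in J$. It is therefore enough to show that almost every returning point of this manifold is periodic. We use local coordinates $(x,\theta)$ on it, where $\theta$ parametrizes the spheres $\{p(x,\cdot)=E\}$.

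Suppose that $x(\varphi^{t_1}\rho_1)=x(\rho_1)$, and let $v\neq0$ be the velocity at time $t_1$. Near $(t_1,\rho_1)$, the equation $(x(\varphi^t\rho)-x(\rho))\cdot v=0$ defines a smooth function $t=T(\rho)$. Put $(X,\Xi)=\varphi^{T(\rho)}(\rho)$ and ${\mathcal L}=\{X=x\}$. Countably many such sets $\mathcal L$ cover the returning points. The action ${\mathcal A}=\int_0^T\xi\cdot\dot x\,dt$ satisfies $d{\mathcal A}=\Xi\cdot dX-\xi\cdot dx$.

If a smooth function vanishes almost everywhere on $\mathcal L$, so does its differential. Put $\zeta=\Xi-\xi$. Almost everywhere on $\mathcal L$, we obtain successively
\[
dX=dx,\qquad\partial_\theta{\mathcal A}=0,\qquad\partial_x{\mathcal A}=\zeta,\qquad\partial_\theta\zeta=\partial_x\partial_\theta{\mathcal A}=0.
\]
Conservation of energy gives $2\<\xi,\zeta\>_g+|\zeta|_g^2=0$ on $\mathcal L$. Differentiating twice in $\theta$, we see that $\zeta$ is orthogonal to $\partial_\theta\xi$ and to $\partial_\theta^2\xi$. These vectors span $\R^n$. Hence $\zeta=0$ almost everywhere on $\mathcal L$, and the corresponding points are periodic.
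\end{proof}

\end{document}
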